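\documentclass[aps,prl,twocolumn,amsmath,amssymb,notitlepage]{revtex4-1}
\usepackage[utf8]{inputenc}
\usepackage[colorlinks=true]{hyperref}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Tr}{{\rm Tr}\,}
\newcommand{\Pf}{{\rm Pf}}
\newcommand{\E}{\mathbb E}
\newcommand{\tP}{\tilde P}

\begin{document}

\title{Percolation, Online Cuts, and the Cost of Computing Entanglement\\ in Monitored Random Circuits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The annealed R\'enyi entropy of a monitored Haar-random circuit is a free energy of a classical spin model, but existing methods for evaluating it on general graphs have exponential worst-case cost. We give two exact reformulations that hold on every graph and at every local dimension. In the first, the purity is the probability that a percolation configuration does not connect two subsystems. We sample this model in $O(n^4)$ steps for any circuit with $n$ operations, at any measurement rate. This yields all purities to additive error, and all entropies of order $\log n$, in polynomial time. In the second, the entropy is determined by a minimum cut whose capacities are revealed one gate at a time. This yields every entropy, including volume-law ones, in time $\exp[O(n^{1/3}\log^{4/3}n)]$. Finally, we show that arbitrary entropies are computable in polynomial time on a chain, whereas approximating them on a two-leg ladder is as hard as approximately counting independent sets in bipartite graphs.
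\end{abstract}

\maketitle

Random circuits interrupted by measurements undergo a transition between volume-law and area-law entanglement \cite{Li,Skinner}. Much of what is known about them comes from classical descriptions. The zeroth R\'enyi entropy is governed by a minimal cut \cite{Nahum17,Skinner}, and averages over two replicas are partition functions of an Ising-type model \cite{Nahum18,Bao,Jian,Kuo}. A classical description is not yet an efficient algorithm, however, since the partition functions are sums of exponentially many terms.

Shtanko, Kharkov, Garc\'ia-Pintos, and Gorshkov \cite{Shtanko} turned the two-replica model into a Monte Carlo algorithm for the annealed second R\'enyi entropy on arbitrary graphs. They gave no bound on the number of samples and asked whether the model can be solved with polynomial resources. Later work has mainly used replica tensor networks \cite{Braccia,Belkin,Turkeshi}, whose exact contraction takes exponential time in the worst case. Without measurements, direct sampling gives second moments to additive error \cite{Shtanko,Angrisani}. With measurements, the purity is a ratio of two exponentially small numbers, and we know of no earlier subexponential guarantee on general graphs.

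In this work, we answer the question of Ref.~\cite{Shtanko}. Polynomial resources suffice for all purities to additive error, on every graph and for every measurement pattern. Extensive entropies can be computed in subexponential time on every graph and in polynomial time on a chain. A polynomial algorithm for them on a ladder would resolve a central open problem of approximate counting. The algorithms rest on two identities, which extend the percolation and minimal-cut pictures from infinite to finite qudit dimension.

Several of our tools are borrowed. We use the cluster expansion of Fortuin and Kasteleyn \cite{FK}, its coupling to loops \cite{GJanson}, and the worm algorithm \cite{PS} with its canonical-path analysis \cite{JS93,McQ,CGHT,TBP}. The subexponential algorithm adapts the recent method of Liu and Yin \cite{LY} for log-supermodular weights. The standard Ising guarantees and the theorem of Ref.~\cite{LY} do not apply directly, because the Haar weights are not ferromagnetic. The two identities remove this obstacle.

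We consider a set $F$ of $N$ qudits of fixed dimension $q\ge2$, prepared in a pure product state. The circuit consists of $n$ operations at arbitrary given locations. Of these, $M$ are single-qudit measurements in Haar-random bases, and the rest are Haar-random two-qudit gates. We discard idle qudits, so $N\le 2n$. If $\tilde\rho_{\mathbf m,A}$ is the unnormalized state of $A\subseteq F$ for the measurement record $\mathbf m$, the quantities of interest are
\be\label{eq:def}
\tP_A\propto\Bigl\langle\sum_{\mathbf m}\Tr\tilde\rho_{\mathbf m,A}^{\,2}\Bigr\rangle,\quad P_A=\frac{\tP_A}{\tP_F},\quad S_A=-\log P_A,
\ee
where $\langle\dots\rangle$ averages over gates and bases. These are the annealed purity and entropy of Ref.~\cite{Shtanko}. They weight each record by its squared Born probability, and we do not claim that they equal Born averages. Running times count arithmetic operations and random draws, with constants that depend on $q$. Estimates are correct with probability $3/4$, which repetition amplifies.

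\textbf{Purity Dynamics.---}Initially $\tP_G=1$ for all $G\subseteq F$. A gate on a pair $\omega$ changes $\tP_G$ only if $G$ contains exactly one qudit of $\omega$, in which case
\be\label{eq:gate}
\tP'_G=c\,(\tP_{G\setminus\omega}+\tP_{G\cup\omega}),\qquad c=\frac{q}{q^2+1}.
\ee
A measurement of qudit $\Omega$ acts, up to a constant, as
\be\label{eq:meas}
\tP'_G=\frac{1+\lambda}{2}\tP_G+\frac{1-\lambda}{2}\tP_{G\Delta\Omega},
\ee
where $\Delta$ is the symmetric difference [see Supplemental Material (SM), Sec.~I]. Projective measurements have $\lambda=0$ and reproduce the rule of Ref.~\cite{Shtanko}. Weak measurements have $0<\lambda<1$.

The algorithm of Ref.~\cite{Shtanko} averages a product of weights along random trajectories of these rules. Its relative variance can grow exponentially. For $M$ disjoint pairs, each with one gate followed by one projective measurement, the estimator of $\tP_F$ is a product of $M$ independent factors equal to $1$ or $2c$. Its second moment exceeds its squared mean by the factor $[2(1+4c^2)/(1+2c)^2]^M$.

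\textbf{Percolation at Finite $q$.---}Draw the circuit as a graph whose vertices are the gates and the output qudits. Each gate has two outgoing wires, which end at the next gates or at outputs. Let $\lambda_e$ be the product of the parameters $\lambda$ along wire $e$, so that $\lambda_e=1$ on an unmeasured wire. Define a probability measure $\mu$ by multiplying the following weights.
\begin{enumerate}
\item Each gate selects its first outgoing wire, its second, or both, with weights $c$, $c$, and $1-2c$.
\item A selected wire is open with weight $\lambda_e$ or closed with weight $(1-\lambda_e)/2$. Unselected wires are closed.
\item Each open cluster without an output has weight $2$.
\end{enumerate}
The purity is then exactly a disconnection probability (see SM Sec.~II),
\be\label{eq:perc}
P_A=\mu(\text{no open path joins $A$ to $F\setminus A$}).
\ee
The measure does not depend on $A$, so one random partition of the qudits into clusters encodes all $2^N$ purities. For projective measurements and $q\to\infty$, every unmeasured wire is open and we recover ordinary bond percolation.

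To sample $\mu$, we pass to a gas of loops on the same circuit. Some loop edges have weight greater than one, which cannot happen in a ferromagnet. The positivity of $\mu$ nevertheless bounds the weight of configurations with open ends, and this makes the worm algorithm mix rapidly (see SM Sec.~III).

\textit{Result 1.} For every circuit, $\mu$ can be sampled to total variation error $\eta$ in expected time $O(n^3[n+\log(1/\eta)])$. Consequently, for $e^{-n}\le\varepsilon<1$:
\begin{enumerate}
\item[(a)] $O(N/\varepsilon^2)$ samples determine all purities simultaneously to additive error $\varepsilon$;
\item[(b)] $S_A$ can be estimated to additive error $\varepsilon$ in expected time $O(n^4e^{S_A}/\varepsilon^{2})$;
\item[(c)] $\tP_F$ can be estimated to relative error $\varepsilon$ in time polynomial in $n$ and $1/\varepsilon$.
\end{enumerate}

These bounds hold in both phases and at criticality. Part (b) is polynomial whenever $S_A=O(\log n)$. It therefore covers all subsystems of logarithmic size, including the reference qudit used as an order parameter of the transition \cite{GH}. Part (c) also approximates, to relative error, the average collision probability \cite{Dalzell} of a unitary circuit of any architecture.

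\textbf{Connection to Minimal Cuts.---}Volume-law entropies correspond to rare events in Eq.~\eqref{eq:perc} and need another approach. In this part, all measurements are projective. Number the operations $i=1,\dots,n$ backward in time and assign a bit $x_i$ to each. Give each operation two parents, $\ell(i)$ and $r(i)$. The parents of a gate are the next operations on its two qudits. If a qudit has no next operation, the parent is a terminal with fixed bit $1$ for a qudit in $A$, and $0$ otherwise. The parents of a measurement are the two terminals.

Let $U_1,\dots,U_n$ be independent and uniform on $[0,1]$. Set $L=2\log q$, and let $y(u)$ be $\log[u/(1-u)]$ clipped to $[-L,L]$. The edges from $i$ to its parents receive capacities $J_i^\pm=[L\pm y(U_i)]/2$, so the expected cost of a cut is
\be\label{eq:cost}
\mathcal E[x]=\E\sum_i\Bigl(J_i^+|x_i-x_{\ell(i)}|+J_i^-|x_i-x_{r(i)}|\Bigr).
\ee
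Call $x$ \textit{online} if each $x_i$ depends only on $U_1,\dots,U_i$. Then (see SM Sec.~IV)
\be\label{eq:cut}
S_A=\Phi_A-\Phi_F,\qquad \Phi_A=\min_{x\ \rm online}\mathcal E[x].
\ee
The minimum is unchanged if the $x_i$ may take real values. Without measurements, $\Phi_F=0$.

Replacing each capacity by its mean, $\log q$, gives the ordinary minimal cut. Thus, within the annealed model, the whole finite-$q$ correction is the gain from adapting the cut to capacities that are revealed sequentially. Equation~\eqref{eq:cut} also implies that the annealed entropy is strongly subadditive, $S_{A\cup B}+S_{A\cap B}\le S_A+S_B$.

Sequential maximization over random perturbations is a known way to express partition functions \cite{HJ,LY}. Applied directly here, it leaves a hard constraint at every gate that destroys convexity. The clipping removes this constraint without changing the value, because adding one qudit to a subsystem changes its purity by at most a factor of $q$. The resulting problem is convex, and the smoothing method of Ref.~\cite{LY} gives the following (see SM Sec.~V).

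\textit{Result 2.} For every circuit with projective measurements, every $A$, and $0<\varepsilon<1/2$, the entropy $S_A$ can be estimated
\begin{enumerate}
\item[(a)] to error $\varepsilon(S_A+M)$ in time $\exp[O(\varepsilon^{-1/2}\log^2(n/\varepsilon))]$;
\item[(b)] to error $\varepsilon$ in time $\exp[O(n^{1/3}\log^{4/3}n)]\,{\rm poly}(1/\varepsilon)$.
\end{enumerate}

For unitary circuits of any depth, part (a) gives a fixed relative accuracy in quasi-polynomial time.

\textbf{Chains and Ladders.---}Consider nearest-neighbor gates on an open or periodic chain, and let $P(b,b')$ be the purity of the interval between bonds $b$ and $b'$. If the boundary of $A$ consists of the bonds $b_1<\dots<b_{2k}$, then
\be\label{eq:pf}
P_A=\Pf\bigl[P(b_i,b_j)\bigr]_{i<j}.
\ee
The interval purities obey closed equations, which cost $O(N)$ operations per gate and $O(N^2)$ per measurement (see SM Sec.~VI). Every entropy is therefore exactly computable in polynomial time. This is the free-fermion structure familiar from the kinetic Ising chain \cite{Glauber} and from the uniform two-replica model \cite{Bao}, here for an arbitrary measurement pattern.

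Coupling two chains changes the complexity. Let \#BIS denote the problem of counting independent sets in a bipartite graph. It is complete for a large class of approximate counting problems \cite{DGGJ}, which includes the ferromagnetic Ising model with mixed fields \cite{GJ}. No polynomial approximation scheme is known for it, and the running time in Ref.~\cite{LY} has the same form as Result 2(b).

\textit{Result 3.} Fix $q\ge2$ and $\alpha>0$. A randomized polynomial-time algorithm that estimates $S_A$ to additive error $n^{1-\alpha}$, for all circuits with projective measurements on a two-leg ladder, would give a fully polynomial randomized approximation scheme for \#BIS. Computing $P_A$ exactly for these circuits is \#P-hard. Both statements also hold for measurement-free circuits on arbitrary graphs.

In the proof (see SM Sec.~VII), segments of one leg store Ising spins and the other leg couples chosen pairs of them. The result concerns worst-case placements of gates and measurements. It extends to square and cubic lattices, which contain ladders. In particular, the factor $e^{S_A}$ in Result 1(b) cannot be replaced by a polynomial unless \#BIS has such a scheme.

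\textbf{Outlook.---}The two-replica model of a monitored circuit can be sampled efficiently on every graph, and the remaining difficulty lies in resolving exponentially small purities. Several questions stay open. We have not shown that this task is no harder than \#BIS, nor whether the term $M$ in Result 2(a) can be removed. Our arguments cover weak measurements in Result 1, but not the stochastic Hamiltonians of Ref.~\cite{Shtanko}. Finally, an analogue of Eq.~\eqref{eq:perc} or Eq.~\eqref{eq:cut} for more replicas would be a step toward algorithms for the Born average.

\begin{thebibliography}{99}
\bibitem{Li} Y. Li, X. Chen, and M. P. A. Fisher, Phys. Rev. B \textbf{98}, 205136 (2018).
\bibitem{Skinner} B. Skinner, J. Ruhman, and A. Nahum, Phys. Rev. X \textbf{9}, 031009 (2019).
\bibitem{Nahum17} A. Nahum, J. Ruhman, S. Vijay, and J. Haah, Phys. Rev. X \textbf{7}, 031016 (2017).
\bibitem{Nahum18} A. Nahum, S. Vijay, and J. Haah, Phys. Rev. X \textbf{8}, 021014 (2018).
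\bibitem{Bao} Y. Bao, S. Choi, and E. Altman, Phys. Rev. B \textbf{101}, 104301 (2020).
\bibitem{Jian} C.-M. Jian, Y.-Z. You, R. Vasseur, and A. W. W. Ludwig, Phys. Rev. B \textbf{101}, 104302 (2020).
\bibitem{Kuo} W.-T. Kuo, A. A. Akhtar, D. P. Arovas, and Y.-Z. You, arXiv:1910.11351.
\bibitem{Shtanko} O. Shtanko, Y. A. Kharkov, L. P. Garc\'ia-Pintos, and A. V. Gorshkov, arXiv:2004.06736.
\bibitem{Braccia} P. Braccia, P. Bermejo, L. Cincio, and M. Cerezo, arXiv:2403.01706.
\bibitem{Belkin} D. Belkin, J. Allen, and B. K. Clark, arXiv:2510.23726.
\bibitem{Turkeshi} X. Turkeshi, arXiv:2605.11150.
\bibitem{Angrisani} A. Angrisani, A. A. Mele, M. S. Rudolph, M. Cerezo, and Z. Holmes, arXiv:2501.13101.
\bibitem{FK} C. M. Fortuin and P. W. Kasteleyn, Physica \textbf{57}, 536 (1972).
\bibitem{GJanson} G. Grimmett and S. Janson, Electron. J. Combin. \textbf{16}, R46 (2009).
\bibitem{PS} N. Prokof'ev and B. Svistunov, Phys. Rev. Lett. \textbf{87}, 160601 (2001).
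\bibitem{JS93} M. Jerrum and A. Sinclair, SIAM J. Comput. \textbf{22}, 1087 (1993).
\bibitem{McQ} C. McQuillan, arXiv:1301.2880.
\bibitem{CGHT} A. Collevecchio, T. M. Garoni, T. Hyndman, and D. Tokarev, J. Stat. Phys. \textbf{164}, 1082 (2016).
\bibitem{TBP} Z. Tobias, N. P. Breuckmann, and B. Placke, arXiv:2603.05428.
\bibitem{LY} J. Liu and Y. Yin, arXiv:2611.06657.
\bibitem{GH} M. J. Gullans and D. A. Huse, Phys. Rev. Lett. \textbf{125}, 070606 (2020).
\bibitem{Dalzell} A. M. Dalzell, N. Hunter-Jones, and F. G. S. L. Brand\~ao, PRX Quantum \textbf{3}, 010333 (2022).
\bibitem{HJ} T. Hazan and T. Jaakkola, in \textit{Proceedings of ICML} (2012).
\bibitem{Glauber} R. J. Glauber, J. Math. Phys. \textbf{4}, 294 (1963); D. Bedeaux, K. E. Shuler, and I. Oppenheim, J. Stat. Phys. \textbf{2}, 1 (1970).
\bibitem{DGGJ} M. Dyer, L. A. Goldberg, C. Greenhill, and M. Jerrum, Algorithmica \textbf{38}, 471 (2004).
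\bibitem{GJ} L. A. Goldberg and M. Jerrum, Combin. Probab. Comput. \textbf{16}, 43 (2007).
\bibitem{Brick} \textit{Brickwork circuits are approximate unitary 2-designs in logarithmic depth}, arXiv:2612.34759.
\bibitem{OAI} OpenAI, \textit{A fully polynomial randomized approximation scheme for perfect matchings in general graphs}, preprint (2026).
\bibitem{LP} D. A. Levin and Y. Peres, \textit{Markov Chains and Mixing Times}, 2nd ed. (AMS, 2017), Chap.~12.
\bibitem{NJLS} A. Nemirovski, A. Juditsky, G. Lan, and A. Shapiro, SIAM J. Optim. \textbf{19}, 1574 (2009).
\bibitem{SJ89} A. Sinclair and M. Jerrum, Inf. Comput. \textbf{82}, 93 (1989).
\bibitem{PB} J. S. Provan and M. O. Ball, SIAM J. Comput. \textbf{12}, 777 (1983).
\end{thebibliography}

\clearpage
\onecolumngrid
\setcounter{equation}{0}
\renewcommand{\theequation}{S.\arabic{equation}}

\begin{center}
{\large\textbf{Supplemental Material}}
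\end{center}

This supplement contains the proofs. Section I derives Eqs.~(\ref{eq:gate},\ref{eq:meas}) and some elementary bounds. Section II proves Eq.~\eqref{eq:perc}, and Sec.~III proves Result 1. Section IV proves Eq.~\eqref{eq:cut}, and Sec.~V proves Result 2. Section VI solves the chain, and Sec.~VII proves Result 3.

\section{Section I: Evolution of purities}

Here we derive the update rules, including the rule for larger gates that Sec.~VII needs. Let $\mathsf S_G$ exchange two copies of the qudits in $G$, so that $\Tr\tilde\rho_G^2=\Tr(\mathsf S_G\tilde\rho^{\otimes2})$. The operators $\mathsf S_G$ are linearly independent, and we evolve them in the Heisenberg picture.

\textbf{Gates}. Let $U$ be Haar random on a set $\omega$ of $k$ qudits, and let $j=|G\cap\omega|$. The average of $U^{\dag\otimes2}\mathsf S_{G\cap\omega}U^{\otimes2}$ is a combination of $1$ and $\mathsf S_\omega$ by Schur--Weyl duality. Its traces against these two operators are $q^{2k-j}$ and $q^{k+j}$. This fixes the coefficients and gives the rule of Ref.~\cite{Shtanko},
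\be\label{s:block}
\tP'_G=h_k(j)\,\tP_{G\setminus\omega}+h_k(k-j)\,\tP_{G\cup\omega},\qquad h_k(j)=q^{-j}\,\frac{1-q^{-2(k-j)}}{1-q^{-2k}}.
\ee
For $k=2$ this is Eq.~\eqref{eq:gate}. The two coefficients are nonnegative. Their sum is the average purity of a random state, so it is at most $1$.

\textbf{Measurements}. Let the Kraus operators be $K_mU$, with $U$ Haar random on $\Omega$, and let $E_m=K_m^\dag K_m$. The projectors $\Pi_\pm=(1\pm\mathsf S_\Omega)/2$ commute with $(K_mU)^{\otimes2}$. By Schur's lemma, summing over $m$ and averaging over $U$ multiplies them by
\be
t_\pm=\sum_m\frac{(\Tr E_m)^2\pm\Tr E_m^2}{q(q\pm1)}.
\ee
Since $\Tr E_m^2\le(\Tr E_m)^2\le q\,\Tr E_m^2$, the ratio $\lambda=t_-/t_+$ lies in $[0,1]$. Dividing by $t_+$ gives Eq.~\eqref{eq:meas}. A projective measurement has $\lambda=0$ and $t_+=2/(q+1)$.

\textbf{Bounds}. The Cauchy--Schwarz inequality gives $\Tr\tilde\rho_G^2\le q\,\Tr\tilde\rho_{G\cup\Omega}^2$. The full state is pure for each record, so the same inequality for the complement gives $\Tr\tilde\rho_{G\cup\Omega}^2\le q\,\Tr\tilde\rho_G^2$. Averaging, we obtain
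\be\label{s:lip}
q^{-1}\le\tP_{G\Delta\Omega}/\tP_G\le q.
\ee
Gates leave $\tP_F$ unchanged, while a measurement multiplies it by
\be\label{s:factor}
\frac{1+\lambda}2+\frac{1-\lambda}2P_\Omega\in[1/2,1].
\ee
Hence $2^{-M}\le\tP_F\le1$ and $q^{-N}\le P_A\le1$.

\section{Section II: Clusters and loops}

This section proves Eq.~\eqref{eq:perc} and couples $\mu$ to a loop gas.

\textbf{Clusters}. Iterate Eqs.~(\ref{eq:gate},\ref{eq:meas}) backward from $G=A$. Let $\tau_g$ indicate whether the qudits entering gate $g$ belong to the current set, and let $\sigma_1,\sigma_2$ be the corresponding bits just after the gate. The gate has weight $1$ if all three bits agree, $c$ if $\sigma_1\neq\sigma_2$, and $0$ otherwise. Checking these three cases shows that
\be\label{s:W}
W(\tau|\sigma_1,\sigma_2)=c\,\delta_{\tau\sigma_1}+c\,\delta_{\tau\sigma_2}+(1-2c)\,\delta_{\tau\sigma_1}\delta_{\tau\sigma_2}.
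\ee
The three terms are the three possible selections $T_g$ of outgoing wires, whose weights we denote by $\pi(T_g)$.

The measurements on a wire $e$ combine into the kernel $\lambda_e\delta_{\sigma\tau'}+(1-\lambda_e)/2$, where $\tau'$ is the bit at the later end. Summing over $\sigma$ gives $1$ for an unselected wire and $\lambda_e\delta_{\tau_g\tau'}+(1-\lambda_e)/2$ for a selected one. Expand the latter factors, and call a wire open when its delta is chosen.

The bits must then be constant on open clusters. A cluster without outputs contributes $2$. A cluster with outputs contributes $1$ if they lie on one side of the bipartition, and $0$ otherwise. Let $T$ and $O\subseteq T$ be the selected and open wires, and let $k(O)$ count the clusters without outputs. We have shown that
\be\label{s:rc}
\tP_A=\sum_{T,O}2^{k(O)}\prod_g\pi(T_g)\prod_{e\in O}\lambda_e\prod_{e\in T\setminus O}\frac{1-\lambda_e}2\;\mathbf 1[\text{$O$ does not join $A$ to $F\setminus A$}].
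\ee
The indicator equals $1$ for $A=F$, so division by $\tP_F$ proves Eq.~\eqref{eq:perc}.

\textbf{Loops}. Merge all outputs into one vertex, and call the resulting graph $\Gamma$. For an edge set $X$, let $\partial X$ be its set of odd-degree vertices. Call $X$ even if $\partial X=\emptyset$. If there are $n_g$ gates, then $O$ has $2^{|O|+k(O)-n_g}$ even subsets. Following Ref.~\cite{GJanson}, give each triple $X\subseteq O\subseteq T$ the weight
\be\label{s:triple}
\prod_g\pi(T_g)\prod_{e\in O}\frac{\lambda_e}2\prod_{e\in T\setminus O}\frac{1-\lambda_e}2.
\ee
When $X$ is restricted to even sets, the marginal law of $(T,O)$ is $\mu$.

Summing instead over $T$ and $O$ gives
\be
f(X)=\prod_{e\in X}\lambda_e\prod_g\sum_{T_g\supseteq X_g}\pi(T_g)2^{-|T_g|},
\ee
where $X_g$ consists of the wires of $X$ that leave $g$. The inner sum equals $(1+2c)/4$, $1/4$, or $(1-2c)/4$ for $|X_g|=0,1,2$. Therefore
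\be\label{s:loop}
\frac{f(X)}{f(\emptyset)}=\gamma^{\#\{g:\,|X_g|=1\}}\prod_{e\in X}a\lambda_e,\qquad a=\frac{q-1}{q+1},\qquad\gamma=\frac{q^2+1}{q^2-1}\le\frac53.
\ee
For unitary circuits, these weights describe the known parity-conserving process of antisymmetric sites \cite{Brick}.

Given $X$, the gates are independent. One draws $T_g\supseteq X_g$ with probability proportional to $\pi(T_g)2^{-|T_g|}$, opens $X_g$, and opens each remaining wire of $T_g$ with probability $\lambda_e$. An even set drawn with weight $f$ thus yields a sample of $\mu$ in linear time.

\textbf{Open ends}. For fixed $O$, the subsets $X\subseteq O$ with a prescribed boundary $R$ form either the empty family or a coset of the even subsets. The weight in Eq.~\eqref{s:triple} is nonnegative and independent of $X$. Hence
\be\label{s:defect0}
\sum_{\partial X=R}f(X)\le\sum_{\partial X=\emptyset}f(X)\qquad\text{for every }R.
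\ee

We now convert $f$ into a product of edge weights on a graph $H$ of maximum degree $3$. Split each gate into a vertex $g^-$ carrying its incoming wires and a vertex $g^+$ carrying its outgoing wires. Join them by an edge of weight $\gamma$. Give wire $e$ the weight $a\lambda_e$, deleting it if this vanishes. Keep the outputs separate and join them in a path by edges of weight $1$. Let $w(Y)$ be the product of the edge weights in $Y$, and let $Z(R)=\sum_{\partial Y=R}w(Y)$.

For fixed $R$, the set $Y$ is determined by its wires $X$, and the boundary of $X$ in $\Gamma$ is fixed. The edge $g^-g^+$ is present exactly when $|X_g|=1$, except that this rule is reversed if $g^+\in R$. Thus $w(Y)\le\gamma^{|R|}f(X)/f(\emptyset)$. For $R=\emptyset$, the correspondence with even sets of $\Gamma$ is a bijection and equality holds. Equation~\eqref{s:defect0} now gives
\be\label{s:defect}
Z(R)\le\gamma^4Z(\emptyset)\le8Z(\emptyset)\qquad\text{for }|R|\le4.
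\ee

\section{Section III: Polynomial-time sampling}

This section proves Result 1. The mixing argument follows Refs.~\cite{JS93,McQ,CGHT,TBP}, and its model-specific input is Eq.~\eqref{s:defect}. The recently announced algorithm for perfect matchings \cite{OAI} offers another route to sampling the loop gas. We do not use it.

\textbf{The chain}. Let $H$ have $v=O(n)$ vertices and $m=O(n)$ edges. The states are the edge sets $Y$ with $|\partial Y|=0$ or $2$, with weights $\hat w(Y)=w(Y)$ and $\hat w(Y)=w(Y)/v^2$, respectively. By Eq.~\eqref{s:defect}, the total weight satisfies $\hat Z\le5Z(\emptyset)$. Write $p=\hat w/\hat Z$.

At each step, do nothing with probability $1/2$. Otherwise, choose a uniform vertex of $H$ if $Y$ is even, and a uniform vertex of $\partial Y$ if it is not. Choose one of three edge slots at that vertex, staying put if the slot is empty. Propose to flip that edge, and accept by the Metropolis--Hastings rule for $p$. Every proposed move can be reversed.

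A given move is proposed with probability at least $1/(3v)$ from an even state and at least $1/6$ from any other state. Its equilibrium flow therefore satisfies
\be\label{s:flow}
Q(Y,Y')\ge\frac{\min\{w(Y),w(Y')\}}{12v^2\hat Z}.
\ee

\textbf{Spectral gap}. Let $I$ be any state and $J$ an even state. Decompose $I\Delta J$ into edge-disjoint cycles and, if $I$ is not even, one path joining the two vertices of $\partial I$. Use a rule that depends only on the set $I\Delta J$. Flip the edges in order along the path, and then along each cycle. This leads from $I$ to $J$ in at most $m$ allowed moves.

Fix a move $(Y,Y')$, and let $Y_*$ be its endpoint with the smaller value of $w$. For a route that uses this move, put $K=I\Delta J\Delta Y_*$. Each edge occurs equally often in the pairs $(I,J)$ and $(Y_*,K)$, so
\be
w(I)w(J)=w(Y_*)w(K),\qquad\partial K=\partial I\,\Delta\,\partial Y_*.
\ee
The set $K$ determines $I\Delta J$ and hence the order of the flips. The move then determines which edges have already been flipped, and so determines $I$ and $J$.

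Let $p_0(J)=w(J)/Z(\emptyset)$. Summing over the routes through the move and using Eqs.~(\ref{s:defect},\ref{s:flow}), we find
\be
\sum p(I)p_0(J)\le\frac{w(Y_*)}{\hat Z\,Z(\emptyset)}\Bigl[Z(\partial Y_*)+\frac1{v^2}\sum_{|R|=2}Z(R\Delta\partial Y_*)\Bigr]\le\frac{12\,w(Y_*)}{\hat Z}\le144\,v^2Q(Y,Y').
\ee
For any function $\phi$, the Cauchy--Schwarz inequality along each route gives
\be
{\rm Var}_p\,\phi\le\sum_{I,J}p(I)p_0(J)[\phi(I)-\phi(J)]^2\le144\,mv^2\sum_{Y,Y'}Q(Y,Y')[\phi(Y)-\phi(Y')]^2.
\ee
The last sum is twice the Dirichlet form, so the gap is at least $1/(288\,mv^2)$.

A lazy reversible chain started at $Y_0$ is within total variation distance $p(Y_0)^{-1/2}e^{-t\cdot{\rm gap}}$ of equilibrium after $t$ steps \cite{LP}. We start at the empty set, for which $1/p(\emptyset)=\hat Z\le3^m$. Thus $t=O(n^3[n+\log(1/\eta)])$ steps suffice. Even states have equilibrium probability at least $1/5$, so we repeat the run until it ends in one. This takes $O(1)$ runs on average and changes the error by a constant factor. The coupling of Sec.~II then produces the sample of $\mu$.

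\textbf{Estimates}. Take $\eta$ to be a small multiple of $\varepsilon q^{-N}$. Each sample then costs $O(n^4)$, and the bias in Eq.~\eqref{eq:perc} is a small multiple of $\varepsilon P_A$. Part (a) follows from Hoeffding's inequality and a union bound over the $2^N$ subsets.

For part (b), draw samples until the disconnection event has occurred $k=O(\varepsilon^{-2})$ times. Up to the bias, the number of draws has mean $k/P_A$, and its relative variance is at most $1/k$. Chebyshev's inequality gives $P_A$ to relative error $O(\varepsilon)$.

For part (c), write $\tP_F$ as the product of the $M$ factors in Eq.~\eqref{s:factor}. Each involves a single-qudit purity of a truncated circuit, which we estimate to additive error $O(\varepsilon/M)$. If a unitary circuit is followed by projective measurements of all qudits, its average collision probability is $[2/(q+1)]^N\tP_F$.

\section{Section IV: The online cut}

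This section proves Eq.~\eqref{eq:cut}. A projective measurement, multiplied by $2c$, has the same weights as a gate whose parents disagree. Therefore
\be\label{s:sum}
(2c)^M\tP_A=\sum_{x\in\{0,1\}^n}\prod_{i=1}^nW(x_i|x_{\ell(i)},x_{r(i)}).
\ee
For any prefix $x_{\le i}$, let $Z(x_{\le i})$ be the sum over the remaining bits of the factors with index greater than $i$. It equals a power of $2c$ times $\tP_G$ for the part of the circuit that precedes operation $i$. The prefix determines $G$, and changing $x_i$ changes $G$ by at most two qudits.

Fix $x_{<i}$, and write $Z_s=Z(x_{<i},s)$ and $V_s=-\log Z_s$. Equation~\eqref{s:lip} gives
\be\label{s:range}
|V_1-V_0|\le L.
\ee
We show by backward induction on $i$ that $-\log Z(x_{<i})$ is the least expected cost of steps $i,\dots,n$. The claim is trivial after the last step.

\textbf{Equal parents}. Suppose both parents have the value $s$. Choosing $x_i=s$ costs $V_s$ in total. The other choice costs $J_i^++J_i^-+V_{1-s}=L+V_{1-s}$, which is at least $V_s$ by Eq.~\eqref{s:range}. The optimum is $V_s=-\log Z(x_{<i})$, as required.

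\textbf{Unequal parents}. We call this case a split. Put $u=U_i$ if $x_{\ell(i)}=1$, and $u=1-U_i$ otherwise. The step costs $L/2+y(u)/2-y(u)x_i$. With $d=V_1-V_0$, the least expected total cost is
\be
V_0+\frac L2+\psi(d),\qquad\psi(d)=\E\min\{d-y/2,\;y/2\}.
\ee
For $|d|<L$, we have $\psi'(d)=\Pr(y>d)=1/(1+e^d)$. Also $\psi(L)=\E y/2=0$. Hence $\psi(d)=\log(1+e^{-L})-\log(1+e^{-d})$ on $[-L,L]$. The optimum equals
\be
-\log(Z_0+Z_1)+\log(q+q^{-1})=-\log[c(Z_0+Z_1)]=-\log Z(x_{<i}).
\ee
This completes the induction. We obtain $\Phi_A=-\log[(2c)^M\tP_A]$, which proves Eq.~\eqref{eq:cut}.

\textbf{Consequences}. One optimal rule copies equal parents and, at a split, sets $x_i=1$ when $u>1-\theta$. Here
\be
\theta=\frac{Z_1}{Z_0+Z_1}\in\Bigl[\frac1{1+q^2},\frac{q^2}{1+q^2}\Bigr].
\ee
A split costs at least $\min(J_i^+,J_i^-)$. This variable is independent of the parents and has mean $L/2+\psi(0)=\beta$, where $\beta=-\log2c>0$. Under the optimal rule, therefore,
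\be\label{s:splits}
\E[\text{number of splits}]\le\Phi_A/\beta.
\ee

If $x$ is real valued and online, then $\mathbf 1[x>t]$ is a binary online rule with the correct terminals for every $t\in(0,1)$. Integrating over thresholds gives $\mathcal E[x]\ge\int_0^1\mathcal E[\mathbf 1[x>t]]\,dt\ge\Phi_A$. Real values thus leave the minimum unchanged.

Finally, take optimal rules for $A$ and $B$. Their pointwise maximum and minimum are online rules for $A\cup B$ and $A\cap B$. On each edge, the two new rules together cost no more than the two old ones. This proves strong subadditivity.

\section{Section V: Algorithms for arbitrary entropies}

This section proves Result 2. The strategy is that of Liu and Yin \cite{LY}: smooth the optimal thresholds, show that the smoothed rule has low degree, and optimize over all low-degree rules. We give the argument in full for the functional $\mathcal E$. The smoothed rule only certifies that a good solution exists, and the algorithm never evaluates it. Note that $y$ has Lipschitz constant $\Lambda=(q+q^{-1})^2$.

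\textbf{Smoothing}. Fix $0<\zeta\le1/(1+q^2)$. Modify the optimal rule by tossing a fresh fair coin for $x_i$ whenever a split has $|u-(1-\theta)|\le\zeta$. The probability $p(u)\in\{0,\frac12,1\}$ of choosing $x_i=1$ satisfies
\be\label{s:var}
\E p=\theta,\qquad{\rm Var}\,p=\theta(1-\theta)-\zeta/2\le(1-2\zeta)\,\theta(1-\theta).
\ee
The branching probabilities are unchanged, and so is the law of $x$. The expected cost of each split increases by
\be
\frac12\int_0^\zeta\bigl[y(1-\theta+s)-y(1-\theta-s)\bigr]ds\le\frac{\Lambda\zeta^2}2.
\ee
Let $g_j(U)\in[0,1]$ be the average of $x_j$ over the coins. Then $g$ is online, and convexity together with Eq.~\eqref{s:splits} gives
\be\label{s:witness}
\mathcal E[g]\le\Bigl(1+\frac{\Lambda\zeta^2}{2\beta}\Bigr)\Phi_A.
\ee

\textbf{Low degree}. Any square-integrable function of $U$ has an orthogonal decomposition $\phi=\sum_R\phi_R$. The component $\phi_R$ depends only on the variables with indices in $R$ and has zero mean in each of them. We call $|R|$ its degree, and define the quadratic form
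\be
\mathcal N(\phi)=\sum_R(1-2\zeta)^{-|R|}\,\E\phi_R^2.
\ee
Fix $j$, and let $\phi$ be the average of $x_j$ over the coins when the process starts from a given prefix. We claim that $\mathcal N(\phi)\le1$.

For a prefix of length $j$, the function is the constant $0$ or $1$. Proceed by backward induction. If the next step is not a split, $\phi$ equals the function of the unique successor. At a split, with successor functions $\phi_0$ and $\phi_1$ that depend only on later variables,
\be
\phi=\theta\phi_1+(1-\theta)\phi_0+(p-\theta)(\phi_1-\phi_0).
\ee
The last term has zero mean in the current variable. Equation~\eqref{s:var} therefore gives
\be
\mathcal N(\phi)\le\mathcal N\bigl(\theta\phi_1+(1-\theta)\phi_0\bigr)+\theta(1-\theta)\mathcal N(\phi_1-\phi_0)=\theta\mathcal N(\phi_1)+(1-\theta)\mathcal N(\phi_0)\le1.
\ee
In particular, the part of $g_j$ with degree above $D$ has $L^2$ norm at most $e^{-\zeta D}$.

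Divide $[0,1]$ into $K$ equal bins, with $K$ a power of two, and replace $g$ by its conditional expectation given the bins of all $U_i$. This does not increase the norm of any component. Each capacity varies by at most $\Lambda/(2K)$ within a bin, so Jensen's inequality bounds the increase of $\mathcal E$ by $n\Lambda/K$. Discarding the components of degree above $D$ then increases $\mathcal E$ by at most $2nLe^{-\zeta D}$. Both steps preserve the online property.

Choose $\zeta$ of order $\sqrt\varepsilon$, $K=O(n/\varepsilon)$, and $D=O(\zeta^{-1}\log(n/\varepsilon))$. We obtain an online function of the bins with degree at most $D$, with $\sum_j\E x_j^2\le n$, and with cost at most $(1+\varepsilon)\Phi_A+\varepsilon$.

\textbf{Optimization}. Expand each $x_j$ in products of at most $D$ Walsh functions of the bins of $U_1,\dots,U_j$. These products are orthonormal, take the values $\pm1$, and number at most $B=(nK)^D$. We minimize $\mathcal E$ over the ball of radius $\sqrt n$ in coefficient space. By Sec.~IV, every point of this ball has cost at least $\Phi_A$.

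For each $U$, the cost is convex in the coefficients, with subgradients of norm at most $2nL\sqrt B$. Projected stochastic subgradient descent with $T$ steps returns a point whose expected excess cost is $O(\text{radius}\times\text{subgradient bound}/\sqrt T)$ \cite{NJLS}. By Markov's inequality, $T={\rm poly}(n,B,1/\varepsilon)$ makes the excess at most $\varepsilon$ with probability $0.99$. The sampled cost is bounded by ${\rm poly}(n,B)$ on the ball, so a similar number of fresh samples estimates the cost of this point to within $\varepsilon$. The result $\hat\Phi_A$ satisfies
\be\label{s:coarse}
|\hat\Phi_A-\Phi_A|\le\varepsilon\Phi_A+3\varepsilon,\qquad\text{in time }\exp[O(\varepsilon^{-1/2}\log^2(n/\varepsilon))].
\ee

Apply this to $A$ and to $F$. Since $\Phi_F\le M(\beta+\log2)$, the error in $S_A$ is $O(\varepsilon)(S_A+M+1)$. The last term can be absorbed if $M\ge1$. If $M=0$ and no gate straddles the bipartition, then $S_A=0$. If $M=0$ and some gate does, a split is certain, and $S_A\ge\beta$ by Eq.~\eqref{s:splits}. Rescaling $\varepsilon$ proves part (a).

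\textbf{Additive accuracy}. For part (b), we use the tree walk of Sinclair and Jerrum \cite{SJ89}, as in Ref.~\cite{LY}. Consider the tree of prefixes that have positive weight in Eq.~\eqref{s:sum}. Let $m_v$ be the total weight of the leaves below node $v$. It equals a known factor times a residual sum $Z(x_{\le i})$, which is again an instance of Eq.~\eqref{s:sum}.

Every such instance has $\Phi\le nL$. Equation~\eqref{s:coarse} with accuracy $(n^{-1}\log^2n)^{2/3}$ therefore estimates $m_v$ within a factor
\be
r=\exp[O(n^{1/3}\log^{4/3}n)],
\ee
in a time of the same form. Taking medians of $O(n)$ repetitions makes the failure probability much smaller than $2^{-n}$. We compute each estimate $\hat m_v$ when it is first needed and store it, so we may assume that all of them are correct. At the leaves we use exact weights.

Run the lazy random walk on the tree, with conductance $\hat m_v$ on the edge above $v$. The conductances sum to at most $nr\,m_{\rm root}$. Hence the leaves have total equilibrium probability at least $1/(2nr)$, and each has probability proportional to its weight. The root has probability at least $1/(2nr^2)$.

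The nodes at or below $v$ have total weighted degree at most $2nr\,m_v\le2nr^2\hat m_v$. Routing every node to the root along at most $n$ edges, the Cauchy--Schwarz argument of Sec.~III bounds the inverse gap by $4n^2r^2$. We can thus sample leaves of the tree, or of any subtree, with ${\rm poly}(n,r)\log(1/\eta)$ steps.

Finally, descend from the root. At each node, use samples to estimate the probabilities of the children to error $O(\varepsilon/n)$, and move to the more frequent child. The weight of the final leaf divided by the product of the estimated probabilities gives $m_{\rm root}$ to relative error $O(\varepsilon)$. Doing this for $A$ and $F$ proves part (b).

\section{Section VI: Exact solution on a chain}

This section proves Eq.~\eqref{eq:pf}. We work on a ring with $N\ge3$; an open chain is a ring with one unused bond. For a list of bonds of even length, let $P(b_1,\dots,b_{2k})$ be the purity of a set whose boundary consists of the bonds that occur an odd number of times. In particular, $P(b,b)=1$. We prove by induction over the circuit that
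\be\label{s:pf}
P(b_1,\dots,b_{2k})=\Pf[P(b_i,b_j)]_{i<j}\qquad\text{for }b_1\le\dots\le b_{2k}.
\ee

If $b_i=b_{i+1}$, subtracting row and column $i$ from row and column $i+1$ removes this pair from the Pfaffian. It therefore suffices to check lists of distinct bonds. Moving the first index to the end gives one minus sign from the permutation and another from the entries of its row. We may therefore rotate the labels so that the current operation does not meet the seam between bonds $N$ and $1$. Initially all entries equal $1$, and so does the Pfaffian.

\textbf{Gates}. A gate on bond $b$ affects only lists that contain $b$. By Eq.~\eqref{eq:gate},
\be\label{s:gate1d}
P'(\dots,b,\dots)=c\,[P(\dots,b-1,\dots)+P(\dots,b+1,\dots)].
\ee
Both lists on the right are still ordered. The same rule updates the entries $P(b,b')$ with $b'\ne b$. Linearity of the Pfaffian in one row and column then proves Eq.~\eqref{s:pf} after the gate.

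\textbf{Measurements}. Consider the qudit between bonds $b$ and $b+1$, and let $\chi=(1-\lambda)/(1+\lambda)$. The case $\chi=0$ is trivial. For a list $\mathbf b$, Eq.~\eqref{eq:meas} gives
\be\label{s:meas1d}
P'(\mathbf b)=\frac{P(\mathbf b)+\chi P(\mathbf b,b,b+1)}{1+\chi P(b,b+1)}.
\ee
Insert $b$ and $b+1$ into the ordered list as adjacent entries. The Pfaffian of the enlarged matrix is an affine function of the element joining these two entries, with slope $P(\mathbf b)$. Replace that element by $h=P(b,b+1)+1/\chi$, and call the resulting matrix $C$. Then $P'(\mathbf b)=\Pf\,C/h$.

Moving the inserted pair to the front is an even permutation. The Schur complement formula gives $\Pf\,C/h=\Pf\,C'$, where $C'_{ij}$ is $1/h$ times the Pfaffian of the submatrix on the inserted pair and the indices $i,j$. By the preceding paragraph, applied to a list of length two, $C'_{ij}=P'(b_i,b_j)$. This completes the induction.

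For lists of length two, Eqs.~(\ref{s:gate1d},\ref{s:meas1d}) close by means of
\be
P(b_1,b_2,b_3,b_4)=P(b_1,b_2)P(b_3,b_4)-P(b_1,b_3)P(b_2,b_4)+P(b_1,b_4)P(b_2,b_3).
\ee
A gate updates $O(N)$ entries and a measurement updates $O(N^2)$.

\section{Section VII: Hardness}

This section proves Result 3. We encode \#BIS in an Ising model, in the spirit of Ref.~\cite{GJ}. We then realize that model with large Haar gates and decompose these into two-qudit gates.

\textbf{Ising model}. Take a bipartite graph with $\nu$ vertices, $m$ edges, and $\mathcal I$ independent sets. We may assume it has no isolated vertices. Put a spin $s=\pm$ on each vertex and add two terminal spins, $\oplus$ and $\ominus$. For each edge $uv$, with $u$ on the left, introduce three bonds: $\ominus u$, $uv$, and $v\oplus$. Each bond with unequal spins has weight $t\in(0,1)$. Let $Z_\pm$ be the partition function with $s_\oplus=+$ and $s_\ominus=\pm$.

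In $Z_-$, an edge contributes $t^3$ if $(s_u,s_v)=(+,-)$, and $t$ otherwise. Declare left vertices with spin $+$ and right vertices with spin $-$ to be occupied. The factor $t^3$ then occurs exactly when both endpoints are occupied. In $Z_+$, every configuration except the all-plus one has a bond with unequal spins. Hence
\be\label{s:ising}
t^{-m}Z_-=\mathcal I+O(2^\nu t^2),\qquad Z_+=1+O(2^\nu t).
\ee

\textbf{Ladder}. Divide the upper leg into $\nu+2$ segments $C_i$ of length $k$, one for each spin. Call the lower leg the bus; it has $Q=(\nu+2)k$ qudits. Let $R_i$ consist of $\ell$ consecutive bus qudits below $C_i$, where $2\le\ell\le k$. For each of the $3m$ bonds $ij$, perform the following round:
\begin{enumerate}
\item apply a Haar gate to the whole bus;
\item apply Haar gates to $C_i\cup R_i$ and to $C_j\cup R_j$;
\item measure every bus qudit projectively.
\end{enumerate}
At the end, apply a Haar gate to each nonterminal segment and measure all of its qudits. Set $A=C_\oplus$.

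Between rounds, $\tP_G$ does not depend on the bus part of $G$. Let $\phi(s)$ be its value when $G$ contains the segments with $s_i=+$ and is disjoint from the others. Initially $\phi=1$. Applying Eqs.~(\ref{eq:meas},\ref{s:block}) backward through one round gives
\be
\phi'(s)=\sum_{\tau_i,\tau_j=\pm}a_{s_i\tau_i}\,a_{s_j\tau_j}\,b_{\tau_i\tau_j}\,\phi(s\text{ with }s_i,s_j\text{ replaced by }\tau_i,\tau_j).
\ee
The subscripts are products of signs, and
\be
\begin{aligned}
a_+&=\E h_{k+\ell}(X),&a_-&=\E h_{k+\ell}(k+X),\\
b_+&=\E[h_Q(Y)+h_Q(2\ell+Y)],\qquad&b_-&=2\E h_Q(\ell+Y).
\end{aligned}
\ee
Here $X$ and $Y$ count the heads in $\ell$ and $Q-2\ell$ fair coin tosses; they arise from the measured bus qudits. All four numbers can be computed exactly in polynomial time.

Equation~\eqref{s:block} gives $\frac34q^{-j}\le h_k(j)\le q^{-j}$ for $j<k$, and $h_k(k)=0$. Therefore
\be
\xi\equiv\frac{a_-}{a_+}\le\frac43q^{-k},\qquad\frac34q^{-\ell}\le t\equiv\frac{b_-}{b_+}\le\frac83q^{-\ell}<1.
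\ee
After division by $a_+^2b_+$, one round is the diagonal matrix $t^{\mathbf 1[s_i\ne s_j]}$ plus a nonnegative matrix with row sums at most $3\xi$. After all rounds, $\phi(s)$ is thus proportional to the Ising weight of $s$ plus an error of at most $(1+3\xi)^{3m}-1$. The Ising weight is at least $t^{3m}$.

Given $0<\eta<1/2$, choose $\ell=O(\nu+\log(1/\eta))$ so that $2^\nu t\le\eta$. Then choose $k=O(m\ell)$ so that the error is at most $\eta t^{3m}$. The final gates and measurements sum over each nonterminal spin with equal weights. Using Eq.~\eqref{s:ising}, we obtain
\be\label{s:red}
P_A=\frac{Z_-}{Z_+}[1+O(\eta)]=t^m\,\mathcal I\,[1+O(\eta)].
\ee

\textbf{No measurements}. Now allow gates between arbitrary qudits. Give each vertex a block of qudits, such that the blocks of adjacent vertices share $\ell$ qudits and there are no other overlaps. A left vertex $u$ also has $k$ private qudits in $A$ and $k+\ell\deg u$ private qudits outside $A$. A right vertex also has $k$ private qudits in $A$ and $k$ outside. All shared qudits belong to $A$. Apply Haar gates first to the left blocks and then to the right blocks.

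Each gate introduces one spin through Eq.~\eqref{s:block}. For either value of this spin, at least $k$ qudits of the block agree with it. The weight is therefore $q^{-j}[1+O(q^{-2k})]$, where $j$ counts the disagreeing qudits. For a right vertex, $j=k+\ell\deg v\,\mathbf 1[s_v=-]$. For a left vertex, $j=k+\ell\deg u\,\mathbf 1[s_u=+]+\ell\sum_{v\sim u}\mathbf 1[s_u\ne s_v]$. With $t=q^{-\ell}$ and $k=O(\log(\nu/\eta))$, this gives $P_A=q^{-k\nu}Z_-[1+O(\eta)]$. Thus Eq.~\eqref{s:red} holds again, up to a known factor.

\textbf{Two-qudit gates}. Every large gate above acts on a connected set $\omega$. Let $\mathcal L$ be its matrix in Eq.~\eqref{s:block}. Let $\mathcal S$ be the matrix of one sweep of two-qudit gates over a spanning tree of $\omega$. Haar invariance gives $\mathcal S\mathcal L=\mathcal L$, so $\mathcal S^T-\mathcal L=\mathcal S^T(1-\mathcal L)$.

Call $G$ unsplit if it contains $\omega$ or is disjoint from it. Both $\mathcal L$ and $\mathcal S$ leave the entries at unsplit sets unchanged, so every vector in the image of $1-\mathcal L$ vanishes there. A backward trajectory from any other $G$ must meet a gate that straddles $G$ during the sweep. The corresponding row sum of $\mathcal S$ is thus at most $2c\le4/5$. In the operator norm induced by the maximum norm,
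\be
\|\mathcal S^T-\mathcal L\|\le2(4/5)^T.
\ee
All update matrices are contractions in this norm, and $\tP_G\ge2^{-M}q^{-N}$. Replacing each large gate by $T={\rm poly}(\nu,\log(1/\eta))$ sweeps therefore preserves Eq.~\eqref{s:red}.

\textbf{Conclusion}. The final circuit has size $n_0={\rm poly}(\nu,\log(1/\eta))$. If $\eta$ is a small multiple of $2^{-\nu}$, the exact value of $P_A$ determines the integer $\mathcal I$ by rounding. Exact computation of $\mathcal I$ is \#P-complete \cite{PB}, which proves the \#P-hardness.

For approximation, place $K$ independent copies of the circuit side by side. Their entropies add. An estimate with error $(Kn_0)^{1-\alpha}$ gives the entropy of one copy with error $n_0^{1-\alpha}K^{-\alpha}$. This is at most $\eta$ for $K=\lceil(n_0/\eta)^{1/\alpha}\rceil$. Equation~\eqref{s:red} then gives $\mathcal I$ to relative error $O(\eta)$ in time polynomial in $\nu$ and $1/\eta$, which completes the proof of Result 3.

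\end{document}
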